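\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
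\newcommand{\rH}{\mathrm{H}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tw}{Tw}

\title{The link surgery modules of L-space links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Zemke and Zhou computed the surgery module of a two-component L-space link, assuming that it has a $U$-equivariant model. We prove that the surgery module of every link in $S^3$ satisfies a twisted form of $U$-equivariance. We deduce that the module of an $n$-component L-space link is determined by its $H$-function up to $n-2$ obstructions, which lie in finite groups computed from $H$. For $n=2$ this gives an unconditional computation for all four arc systems. For $n=3$ the obstruction is governed by the components of a graph, and we determine the modules of the Borromean rings and of an infinite family of pretzel links.
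\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The link surgery formula of Manolescu and Ozsv\'ath \cite{MO} computes the Heegaard Floer homology of surgeries on a link $L\subseteq S^3$ from a hypercube of link Floer complexes. Zemke \cite{ZemBordered,ZemExact} packaged this hypercube as a finitely generated type-$D$ module $\cX(L;\scA)$ over $\cK^{\otimes n}$, where $\cK$ is the \emph{surgery algebra} and $n=|L|$. These modules are the input to his gluing formulas. They depend on an integral framing, which we suppress, and on an \emph{arc system} $\scA$, which for us labels each component as alpha-parallel or beta-parallel. We write $\cX(L)$ when every arc is alpha-parallel. The $DA$-bimodules of the theory are obtained by tensoring with a fixed bimodule, so it is enough to compute the type-$D$ modules.

A link is an \emph{L-space link} if all of its sufficiently large surgeries are L-spaces. The homology of its link Floer complex is then encoded by the $H$-function, which Gorsky and N\'emethi \cite{GN} computed from the Alexander polynomials of the sublinks. The complex itself is a free resolution of its homology for L-space knots \cite{OSlens}, for plumbed L-space links \cite{BLZ}, and for two-component L-space links \cite{CZZSat}. Hendricks, Stoffregen and Zemke \cite{HSZ} recently showed that this fails for the Borromean rings, whose link Floer complex they computed by deformation theory.

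Less is known about the surgery module. Chen, Zemke and Zhou \cite{CZZ} computed it from the $H$-function when $n=2$, under the hypothesis that the associated bimodule has a $U$-equivariant model. They announce that Zemke will verify this hypothesis when the two arcs have different types, and they observe that it fails for the Hopf link with two alpha-parallel arcs. In this article we drop the hypothesis and allow any number of components.

In Section~\ref{sec:candidate} we attach finite groups $\cO_k(H)$ to an $H$-function. They are quotients of the cohomology groups of explicit cochain complexes.

\begin{thm}\label{thm:general}
Let $H$ be the $H$-function of an L-space link with $n\ge2$ components, and fix a framing and an arc system $\scA$. As $L$ ranges over the L-space links with $H$-function $H$, the modules $\cX(L;\scA)$ fall into at most
\[
|\cO_1(H)|\cdots|\cO_{n-2}(H)|
\]
homotopy equivalence classes. If these groups vanish, then the Koszul dual of $\cX(L)$ is equivalent to each of the candidate modules $\cM(c)$ built from $H$ in Definition~\ref{def:candidate}.
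\end{thm}

For $n=2$ the product is empty, and we can identify the module. Let $\cX^{\res}(L)$ be the module obtained by freely resolving the homology in each idempotent. This is the type-$D$ counterpart of the candidate bimodule of \cite{CZZ}. Let $\Tw\cX^{\res}(L)$ be obtained from it by adding $\xi\circ\Phi^{-K_2}\circ\Phi^{-K_1}$ to the length 2 map $\Phi^{-K_1,-K_2}$, where $\xi$ is the $U_1$-derivative of the differential in idempotent $(1,1)$.

\begin{thm}\label{thm:two}
Let $L$ be a two-component L-space link with linking number $\ell$. Then
\[
\cX(L;\scA)\simeq
\begin{cases}
\Tw\cX^{\res}(L)&\text{if $\ell$ is odd and the two arcs have the same type},\\
\cX^{\res}(L)&\text{otherwise}.
\end{cases}
\]
The two modules on the right are never graded homotopy equivalent.
\end{thm}

For $n=3$, call a unit square or cube of the Alexander lattice \emph{bent} if $H$ is not affine on its vertices. The bent cubes and bent squares are the vertices and edges of a graph with finitely many ends. These ends come in pairs, and joining each pair gives a graph $\Gamma(H)$; see Section~\ref{sec:three}.

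\begin{thm}\label{thm:three}
Let $n=3$, and let $\gamma$ be the number of components of $\Gamma(H)$. Then there are at most $2^\gamma$ classes in Theorem~\ref{thm:general}. Suppose that $\gamma\ge1$, and that either some linking number is odd or all linking numbers vanish. Then there are at most $2^{\gamma-1}$ classes. In particular, in this case $H$ determines the surgery module whenever $\Gamma(H)$ is connected.
\end{thm}

The last statement applies to the Borromean rings, and to the alternating pretzel links $P(2a,2b,2c)$ with $a,b,c$ not all even (Section~\ref{sec:examples}).

These results rest on a substitute for $U$-equivariance which holds for every link. It concerns the Koszul dual $\cX(L)^!$ of the surgery module. In the Koszul dual algebra, $w_i,z_i,\theta_i$ are dual to $W_i,Z_i,U_i$, and we put $q_i=w_iz_i+z_iw_i$.

\begin{thm}\label{thm:equivariance}
Let $L\subseteq S^3$ be any link with $n\ge2$ components. Then $\cX(L)^!$ is homotopy equivalent to a twisted complex $(V,c+U\Theta)$, where $V$ is a free $\bF[U]$-module, $c$ is $U$-linear and involves no $\theta_i$, and
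\begin{equation}\label{eq:master}
\Theta=\sum_{i=1}^n\theta_i\prod_{j<i}(1+q_j),\qquad
dc+c^2=U\Bigl(1+\prod_{i=1}^n(1+q_i)\Bigr).
\end{equation}
\end{thm}

The equivariance condition of \cite{CZZ} corresponds to having $\sum_i\theta_i$ in place of $\Theta$. We prove Theorem~\ref{thm:equivariance} by placing a local system on the alpha curves. To first order this is the relative homology action of \cite{ZemGraph}, and recording its higher homotopies with central variables follows Eisenbud \cite{Eis}. The Koszul dual algebra is adapted from \cite{ZemKoszul}. The strategy of comparing Koszul duals one weight at a time comes from \cite{CZZ}, and a related obstruction theory for link Floer complexes appears in \cite{HSZ}.

\begin{rem}
Granting the announced result, the case of Theorem~\ref{thm:two} with arcs of different types is the theorem of \cite{CZZ}. Our proof uses neither result. The Hopf link was computed in \cite{ZemBordered}. For $n\ge3$ our counts are upper bounds, and we do not decide whether $H$ always determines the module.
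\end{rem}

\section{Algebraic background}

Throughout, $\bF=\Z/2$ and $n\ge2$. We fix integers $\ell_{ij}=\ell_{ji}$ for $i\ne j$, which will be the linking numbers, and set $\ell_i=\sum_{j\ne i}\ell_{ij}$.

\subsection{Graded modules over the surgery algebra}\label{sec:graded}

Put $\bH=\prod_i(\Z+\ell_i/2)$, and form $\overline\bH$ by adjoining $\infty$ to each factor. The \emph{idempotent} of $\bs\in\overline\bH$ is the element $\varepsilon\in\{0,1\}^n$ with $\varepsilon_i=1$ exactly when $s_i=\infty$. Our vector spaces are graded by pairs $(\bs,m)\in\overline\bH\times\Z$. The following letters act on gradings, the first four only when $s_i<\infty$:
\begin{itemize}
\item $w_i(\bs,m)=(\bs-\be_i,m-2)$ and $z_i(\bs,m)=(\bs+\be_i,m)$;
\item $v_i$ sets $s_i=\infty$;
\item $h_i$ adds $\ell_i-2s_i$ to $m$, adds $\ell_{ij}$ to each other $s_j$, and sets $s_i=\infty$;
\item $\theta_i$ and $\chi_i$ subtract $2$ from $m$.
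\end{itemize}
Letters with different indices commute. As maps of gradings, $v_iz_i=v_i$, $h_iw_i=h_i$ and $w_iz_i=z_iw_i=\theta_i$. Every shift of $m$ is even.

The algebra $\cK$ is $\bF[W,Z]$ in idempotent $0$, where we write $U=WZ$, and $\bF[U,T,T^{-1}]$ in idempotent $1$. It has two further generators $\sigma,\tau$ from $0$ to $1$, with
\[
\sigma Z=T\sigma,\qquad \sigma W=UT^{-1}\sigma,\qquad \tau W=T^{-1}\tau,\qquad \tau Z=UT\tau.
\]
A finitely generated type-$D$ module $X$ over $\cK^{\otimes n}$ consists of a free module in each idempotent and semilinear maps between them. In a homogeneous map the powers of the $T_i$ are dictated by the Alexander gradings and the framing, so we lose nothing by setting $T_i=1$. We write $C=\bigoplus_\varepsilon C_\varepsilon=\bigoplus_{\bs\in\overline\bH}C_\bs$ for the resulting graded space.

A \emph{face} is an element $F\in\{0,1,v,h\}^n$. An entry $0$ or $1$ stays in that idempotent, while $v$ and $h$ go from $0$ to $1$. Let $|F|$ be the number of entries $v$ or $h$, and let $b_F$ be the product of the corresponding letters and idempotents. A morphism $f\colon X\to X'$ of \emph{degree} $r$ is a family of maps $f_F$, from the source idempotent of $F$ to its target, such that:
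\begin{enumerate}
\item $f_F$ sends grading $(\bs,m)$ to $b_F(\bs,m)+(0,|F|+r)$;
\item $f_F$ commutes with every $U_i$, and with $W_i$ and $Z_i$ if $F_i=0$;
\item $f_FZ_i=f_F$ if $F_i=v$, and $f_FW_i=f_F$ if $F_i=h$.
\end{enumerate}
The structure map $\delta$ has degree $-1$ and square zero. Each graded piece of $C$ is finite dimensional, so completions of $\cK$ play no role.

\subsection{The Koszul dual algebras}

Let $B$ be the algebra with the following basis: two idempotents, the nonempty alternating words in $w,z$ (from $0$ to $0$), and $v,vz,h,hw$ (from $0$ to $1$). Words compose from right to left. The product of two words is their concatenation if this is in the list, and is zero otherwise. The differential is $dv=vz$, $dh=hw$. The element $q=wz+zw$ is central, and $vq=hq=0$. Adjoining central variables, we define
\[
\cB=B^{\otimes n},\qquad
\cA=\cB[\theta_1,\chi_1,\dots,\theta_n,\chi_n]/(\theta_i^2),\qquad
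\cD=\cA/(\chi_1,\dots,\chi_n),
\]
with $d\theta_i=q_i+\chi_i$ and $d\chi_i=0$. The algebra $\cD$ is the version of $(\cK^!)^{\otimes n}$ from \cite{ZemKoszul} appropriate to setting $T_i=1$. There is also a $dg$-algebra map
\[
\pi\colon\cA\to\cB,\qquad \theta_i\mapsto0,\quad \chi_i\mapsto q_i.
\]

The \emph{weight} of a monomial is its number of letters, with $\chi_i$ counted twice. Its \emph{order} counts $\theta_i$ twice as well. Let $d_0$ be the part of $d$ which differentiates the $\theta_i$. Then $d_0$ preserves order, and $d+d_0$ raises it.

Over any of these algebras, a morphism of degree $r$ between graded spaces is a possibly infinite sum $\sum_b b\otimes f_b$ over monomials. Here $f_b$ is a linear map, defined in the source idempotent of $b$, which sends grading $(\bs,m)$ to $b(\bs,m)+(0,\wt(b)+r)$. A \emph{twisted complex} is a pair $(V,\Delta)$, where $\Delta$ has degree $-1$ and $d\Delta+\Delta^2=0$. Morphisms have differential $f\mapsto df+\Delta'f+f\Delta$.

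A \emph{gauge transformation} is a degree $0$ endomorphism $g$ whose weight zero part is the identity. It is invertible, and acts by
\[
\Delta^g=g^{-1}(\Delta g+dg).
\]
This conjugates $d\Delta+\Delta^2$ by $g$. Gauge equivalent twisted complexes are isomorphic.

\subsection{A cancellation lemma}

We need a standard cancellation argument in the presence of curvature. In the next lemma either $\Omega=0$, or else everything is $\bF[U]$-linear and $\Omega$ is $U$ times a polynomial in the $\chi_i$ without constant term.

\begin{lem}\label{lem:cancel}
Suppose that $d\Delta+\Delta^2=\Omega$ on $V$, and let $\partial$ be the weight zero part of $\Delta$. Suppose that $V=V_0\oplus P\oplus\partial P$, where $\partial V_0=0$ and $\partial$ is injective on $P$. Then there is a $\Delta'$ on $V_0$ which satisfies the same equation and has no weight zero part. Its weight one part is the $V_0\to V_0$ component of that of $\Delta$. Over $\cD$, the twisted complexes $(V,\Delta)$ and $(V_0,\Delta')$ are homotopy equivalent.
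\end{lem}

\begin{proof}
Let $g$ be the identity on $V_0\oplus P$, and put $g(\partial p)=\Delta p$ for $p\in P$. Then $\Delta^gp=\partial p$ and $\Delta^g\partial p=\Omega p$. Thus $\Delta^g$ preserves $P\oplus\partial P$, which is contractible over $\cD$. The quotient carries
\begin{equation}\label{eq:cancel}
\Delta'=\mathrm{pr}_{V_0}\circ g^{-1}\circ\Delta|_{V_0}.
\end{equation}
Since $\Delta|_{V_0}$ has positive weight, the claims follow.
\end{proof}

\subsection{The Koszul dual of a type-$D$ module}

For a morphism $f$ of type-$D$ modules put $f^!=\sum_Fb_F\otimes f_F$. Put
\[
\rho=\sum_i(w_i\otimes W_i+z_i\otimes Z_i+\theta_i\otimes U_i).
\]
The definitions give the following identities over $\cA$:
\begin{equation}\label{eq:rho}
(f'f)^!=f'^!f^!,\qquad df^!+[\rho,f^!]=0,\qquad d\rho+\rho^2=\sum_i\chi_iU_i.
\end{equation}
Hence $X^!=(C,\delta^!+\rho)$ is a twisted complex over $\cD$, and $X\mapsto X^!$ is a $dg$-functor.

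\begin{prop}\label{prop:faithful}
This functor is a quasi-isomorphism on morphism complexes. In particular, $X$ and $X'$ are graded homotopy equivalent if and only if $X^!$ and $X'^!$ are.
\end{prop}

\begin{proof}
Every monomial determines a face $F$. We filter both complexes by $|F|$ and consider a single face, going from $\varepsilon$ to $\varepsilon'$.

In idempotent $0$ the element $q_i$ is not a zero divisor. Therefore the ideal generated by the $\theta_i$ and $q_i$ with $F_i=0$ is acyclic for $d_0$. The morphisms with coefficients in this ideal form an acyclic complex, since the filtration by order is complete and has acyclic graded pieces. We may thus divide by the ideal.

What remains is $b_F$ times an exterior algebra. Its generators of index $i$ are
\[
w_i,z_i\ \ (F_i=0),\qquad \theta_i\ \ (F_i=1),\qquad z_i,\theta_i\ \ (F_i=v),\qquad w_i,\theta_i\ \ (F_i=h).
\]
The weight is now bounded, so it suffices to prove the claim with the internal differentials of $C_\varepsilon$ and $C'_{\varepsilon'}$ omitted.

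Let $S$ be the polynomial ring on the variables dual to these generators. It acts on $C_\varepsilon$. It acts on $C'_{\varepsilon'}$ with $Z_i=1$ if $F_i=v$, and $W_i=1$ if $F_i=h$. Our complex is the Koszul complex computing the graded group $\operatorname{Ext}_S(C_\varepsilon,C'_{\varepsilon'})$, where the source is regraded by $b_F$. This group is unchanged if we invert the variables which act by $1$ on the target. After inverting them, $C_\varepsilon$ is free. So only $\operatorname{Hom}_S(C_\varepsilon,C'_{\varepsilon'})$ survives, and this is exactly the space of maps $f_F$.
\end{proof}

\section{Heegaard Floer background}

\subsection{The surgery module}

We use the construction of $\cX(L)$ in \cite{ZemExact}, which corresponds to alpha-parallel arcs, as noted in the introduction of that paper. It is graded in the sense of Section~\ref{sec:graded}, with $m=\mathrm{gr}_{\mathbf w}$ and with $\bs$ the $\sigma$-normalized Alexander grading. See \cite[Lemma~6.4]{ZemBordered} and \cite[Sections~3.1 and~3.3]{CZZ}. The components $\delta_F$ are the maps $\Phi^{\vec M}$ of \cite{MO}, with $v_i$ corresponding to $+K_i$ and $h_i$ to $-K_i$.

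By \cite[Theorem~14.1]{ZemBordered}, changing the type of one arc tensors the module with the \emph{transformer bimodule} $\cT$ along that component. This is the identity bimodule with one extra operation. In our coordinates, for $a,b,f\in\bF[U,T,T^{-1}]$, it is
\begin{equation}\label{eq:transformer}
\delta^1_4(a,b,f\tau,i_0)=i_1\otimes\partial_U(a)\cdot(T\partial_T+U\partial_U)(b)\cdot f\tau.
\end{equation}
Tensoring preserves homotopy equivalences, so it suffices to prove Theorems~\ref{thm:general} and~\ref{thm:three} for $\cX(L)$.

\subsection{L-space links}

Let $L$ be an L-space link. Write $\cH_\bs$ for the homology of $C_\bs$, and put $\cH=\bigoplus_\bs\cH_\bs$. Let $\sigma_i$ and $\tau_i$ be the maps on $\cH$ induced by $\Phi^{K_i}$ and $\Phi^{-K_i}$. We use two standard facts; see \cite[Lemma~10.1 and Theorem~12.1]{MO}.
\begin{enumerate}
\item[(L1)] We have $\cH_\bs\cong\bF[U]$, where every $U_i$ acts by $U$. The generator has $m=-2H(\bs)$, where $H$ is extended to $\overline\bH$ by taking limits.
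\item[(L2)] For some $N$, the maps $Z_i$ and $\sigma_i$ out of $\cH_\bs$ are isomorphisms when $N\le s_i<\infty$, and the maps $W_i$ and $\tau_i$ are isomorphisms when $s_i\le-N$.
\end{enumerate}
Since $W_iZ_i=U$, $\sigma_iZ_i=\sigma_i$ and $\tau_iW_i=\tau_i$, all of these maps are injective. They are therefore determined by their gradings.

For two components and $a\gg0$, (L2) gives $H(a,a)=0$, $H(\pm a,\mp a)=a+\ell/2$ and $H(-a,-a)=2a$. By telescoping,
\begin{equation}\label{eq:linking}
\sum_{\text{unit squares}}(\text{mixed second difference of }H)=-\ell.
\end{equation}
Applying this to sublinks shows that $H$ determines the linking numbers. Hence $H$ determines $\cH$ together with all of the above maps.

\section{Twisted $U$-equivariance}

Here we prove Theorem~\ref{thm:equivariance}. The following proposition is the only place where holomorphic curves enter. Put $y=\prod_{i<n}(1+\chi_i)$.

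\begin{prop}\label{prop:local}
There is a power series $\delta_\chi$ in $\chi_1,\dots,\chi_{n-1}$, whose coefficients are degree $-1$ endomorphisms of $\cX(L)$ and whose constant term is $\delta$, such that
\[
\delta_\chi^2=\sum_{i<n}\chi_iU_i+(1+y^{-1})U_n.
\]
\end{prop}

\begin{proof}
In \cite{ZemExact}, the module is defined by pairing a single set of curves $\boldsymbol\alpha\subseteq\Sigma$ with a hypercube of beta curves. The map $\delta$ counts rigid holomorphic polygons with one side on $\mathbb T_\alpha$. Let $R_i$ be the component of $\Sigma\setminus\boldsymbol\alpha$ containing the basepoints of $K_i$.

For $i<n$, choose a generic path in $\Sigma$ from $R_n$ to $R_i$. Let $a_i(\psi)$ be its intersection number with the alpha boundary of a class $\psi$, with the sign chosen so that $a_i(R_i)=1$. Then $a_i(R_n)=-1$, and $a_i(R_j)=0$ for the other $j$. Define $\delta_\chi$ by counting the same polygons as $\delta$, with the additional factor
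\[
\prod_{i<n}(1+\chi_i)^{a_i(\psi)}.
\]
This factor is multiplicative under gluing, and equals $1$ on classes without alpha boundary.

Now repeat the count of ends of one-dimensional moduli spaces which proves $\delta^2=0$. There are three kinds of ends.
\begin{enumerate}
\item The polygon breaks into two polygons with alpha boundary. These ends give $\delta_\chi^2$.
\item A polygon with only beta sides splits off. For each fixed remaining polygon these ends cancel, by the structure relation of the beta hypercube. They all carry the same additional factor, so they still cancel.
\item An index two boundary degeneration forms along a constant bigon. Each component of the complement of the alpha curves or of the beta curves contributes once modulo two \cite[Theorem~5.5]{OSlinks}.
\end{enumerate}
The beta degenerations contribute $\sum_iU_i$, as before. The alpha degenerations now contribute $\sum_{i<n}(1+\chi_i)U_i+y^{-1}U_n$. Their sum is the stated expression.
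\end{proof}

We will use $\delta_\chi$ to construct a $U$-linear solution over $\cA$ of
\begin{equation}\label{eq:curved}
d\Delta+\Delta^2=U\Bigl(1+\prod_{i=1}^n(1+\chi_i)\Bigr).
\end{equation}
Setting all $\chi_i=0$ turns a solution into a twisted complex over $\cD$. Applying $\pi$ turns it into a solution of \eqref{eq:master}. The second operation loses no information:

\begin{lem}\label{lem:lift}
Two $U$-linear solutions of \eqref{eq:curved} with the same image under $\pi$ are gauge equivalent.
\end{lem}

\begin{proof}
Put $\eta_i=q_i+\chi_i$. Then $\cA=\cB[\theta_i,\eta_i]/(\theta_i^2)$ and $d_0\theta_i=\eta_i$, so $I=\ker\pi=(\theta_i,\eta_i)$ is acyclic for $d_0$. The two solutions $\Delta,\Delta'$ have the same weight zero part $\partial$. In each order, the $U$-linear morphisms with coefficients in $I$ are acyclic for $d_0+[\partial,-]$.

Let $r$ be the lowest order part of $\Delta+\Delta'$. It has coefficients in $I$, and subtracting the two equations gives $d_0r+[\partial,r]=0$. So $r=d_0g+[\partial,g]$, where $g$ has the same order and has coefficients in $I$. Then $\Delta^{1+g}$ agrees with $\Delta'$ to higher order, and has the same image under $\pi$. We iterate. The product of the gauge transformations converges.
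\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivariance}]
Let $U$ be a new variable of degree $-2$. Put $V=C[U]\otimes\langle\mathbf p,\mathbf p'\rangle$, where $\mathbf p$ and $\mathbf p'$ have $m=0$ and $m=-1$. Define
\[
\kappa(\mathbf p')=(U+y^{-1}U_n)\mathbf p,\qquad
\kappa(\mathbf p)=\bigl(1+y(1+\chi_n)\bigr)\mathbf p',
\]
and let $\Delta=\delta_\chi^!+\rho+\kappa$. The map $\kappa$ commutes with the other two terms. By \eqref{eq:rho} and Proposition~\ref{prop:local},
\[
d\Delta+\Delta^2=(1+y^{-1}+\chi_n)U_n+\kappa^2=U\bigl(1+y(1+\chi_n)\bigr).
\]
This is \eqref{eq:curved}. Over $\cD$, the complex $(V,\Delta)$ is the tensor product of $\cX(L)^!$ with the cone of $U'$ on $\bF[U']$, where $U'=U+U_n$. It is therefore homotopy equivalent to $\cX(L)^!$.

Put $c=\pi(\Delta)$, which solves \eqref{eq:master}, and let
\[
\widetilde\Theta=\sum_i\theta_i\prod_{j<i}(1+q_j)\prod_{j>i}(1+\chi_j).
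\]
This element is central and has square zero. Its differential telescopes to $\prod_i(1+q_i)+\prod_i(1+\chi_i)$. Hence $c+U\widetilde\Theta$ solves \eqref{eq:curved}, and its image under $\pi$ is $c$. By Lemma~\ref{lem:lift} it is gauge equivalent to $\Delta$. Setting $\chi_i=0$ completes the proof.
\end{proof}

\section{The candidate modules}\label{sec:candidate}

From now on $H$ is the $H$-function of an L-space link. Subscripts on $c$ and $\Delta$ denote weight. On $\cH$, define
\[
c_1=\sum_i(w_i\otimes W_i+z_i\otimes Z_i+v_i\otimes\sigma_i+h_i\otimes\tau_i),
\qquad \Delta_1=c_1+U\sum_i\theta_i.
\]
Then $dc_1+c_1^2=U\sum_iq_i$, and $(\cH,\Delta_1)$ is a twisted complex over $\cD$. Since $\cH$ is supported in even $m$, the weight and degree of any nonzero term have the same parity.

\begin{define}\label{def:candidate}
A \emph{solution} for $H$ is a $U$-linear, degree $-1$ endomorphism $c=c_1+c_3+c_5+\cdots$ of $\cH$ over $\cB$ which satisfies \eqref{eq:master}. Its \emph{candidate module} is the twisted complex $\cM(c)=(\cH,c+U\Theta)$ over $\cD$.
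\end{define}

\begin{prop}\label{prop:exists}
If $L$ is an L-space link with $H$-function $H$, then $\cX(L)^!\simeq\cM(c)$ for some solution $c$.
\end{prop}

\begin{proof}
In the proof of Theorem~\ref{thm:equivariance}, each $V_\bs$ is a free $\bF[U]$-complex whose homology $\cH_\bs$ is free. So $V$ splits $U$-linearly as in Lemma~\ref{lem:cancel}, with $V_0=\cH$. Apply that lemma before applying $\pi$. The rest of the proof is unchanged.
\end{proof}

\subsection{The obstruction groups}

A \emph{cell} is a pair $(\bs,b)$, where $b$ is a monomial of $\cD$ starting at the idempotent of $\bs$. Replacing the letters $w_i,z_i,v_i,h_i,\theta_i$ of $b$ by $W_i,Z_i,\sigma_i,\tau_i,U$ gives an injection defined on $\cH_\bs$. It takes the generator to $U^e$ times a generator, and we call $e$ the \emph{exponent} of the cell.

A $U$-linear endomorphism of $\cH$ of weight $p$ and degree $2k-p$ assigns to each cell of weight $p$ either $0$ or $U^{-k}$ times this injection. Such endomorphisms therefore form the space
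\[
\hE_k^p=\{\text{$\bF$-valued functions on weight $p$ cells, vanishing when }e<k\}.
\]
Let $E_k\subseteq\hE_k$ consist of the functions supported on cells with no $\theta_i$. Both are complexes for
\[
D=d+[c_1,-]=d+[\Delta_1,-].
\]

The map $D$ is dual to a boundary operator on cells. For each $i$ whose word in $w_i,z_i,v_i,h_i$ is nonempty, the boundary has two terms: delete the leftmost letter, or delete the rightmost letter and apply it to $\bs$. It also contains the cells $(\bs,b')$ such that $b$ occurs in $db'$. This description does not involve $k$, so $E_k$ and $\hE_k$ are subcomplexes of $E=E_0$ and $\hE=\hE_0$. Computing in $\hE$ amounts to setting $U=1$.

The elements $x_j=h_j\otimes\tau_j\in E^1_0$ and $q_i\in E_1^2$ are cocycles.

\begin{define}
For $k\ge1$, let $\cO_k(H)$ be the quotient of $\rH^{2k+1}(E_k)$ by the classes $q^{\ba}x_j$, where $q^\ba$ ranges over the products of $k$ of the elements $q_i$, with repetition allowed.
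\end{define}

\subsection{Cohomology computations}

We filter these complexes by $|F|$. The associated graded complex has one summand for each face. For $J\subseteq\{1,\dots,n\}$, let $E_k(J)$ and $\hE_k(J)$ be the summands for the face which is $0$ on $J$ and $1$ elsewhere.

\begin{lem}\label{lem:faces}
Let $F$ be a face, and let $J=\{i:F_i=0\}$. The $F$-summand of $E_k$ has cohomology $\rH^{*-|F|}(E_k(J))$. The analogous statements hold for $\hE_k$ and $\hE/\hE_k$.
\end{lem}

\begin{proof}
Suppose that $F_i=v$. The summand is the cone of the map $f\mapsto f(s_i)+f(s_i+1)$, from functions on cells with word $v_i$ to functions on cells with word $v_iz_i$. Fix the data in the other coordinates, and the $\theta$ factors. The two cells starting at $s_i$ have the same exponent. This exponent is nonincreasing in $s_i$, and is constant for $s_i\ge N$.

So the set of $s_i$ with exponent at least $k$ is closed downwards. If it is not the whole line, our map is bijective. If it is the whole line, the map is surjective and its kernel consists of the constants. By (L2), the second case occurs exactly when the cell obtained by deleting $v_i$ and applying it to $\bs$ has exponent at least $k$.

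Thus multiplication by $v_i\otimes\sigma_i$ is a quasi-isomorphism from the summand with $F_i$ changed to $1$. Evaluation at a fixed $s_i\gg0$ is a left inverse. The case $F_i=h$ is the same, using $x_i$ and $s_i\ll0$. Now induct on $|F|$. The statement for the quotient follows from the five lemma.
\end{proof}

\begin{lem}\label{lem:torus}
We have $\rH^p(E)=0$ for $p>n$, and $x_1\cdots x_n\neq0$ in $\rH^n(E)$. Each group $\rH^p(E_k)$ is finite.
\end{lem}

\begin{proof}
In one coordinate, the cells in idempotent $0$ form a line in which each edge has been replaced by $S^\infty$, with two cells in each positive dimension. So the cohomology of $E(J)$ is $\bF$, in weight zero. By Lemma~\ref{lem:faces}, the first page of the spectral sequence for $E$ has one generator for each face, in weight $|F|$. It is the cellular cochain complex of $(S^1)^n$, where $S^1$ has vertices $0,1$ and edges $v,h$. This proves the first sentence.

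For finiteness it suffices to treat $E_k(J)$. Consider the cells lying over an edge $[a,a+1]$ in coordinate $i$, modulo those over $a$, where $a\ge N$. Define a map which sends $(\bs+\be_i,b)$ to $(\bs,bz_i)$ when $s_i=a$, and kills the cells starting at $a$. It is a contraction, and it preserves exponents by (L2). There is a similar contraction using $w_i$ for $s_i\ll0$. Hence we may restrict to a finite box, which has finitely many cells of each weight.
\end{proof}

The next lemma is the reason that only $n-2$ obstructions occur.

\begin{lem}\label{lem:top}
\leavevmode
\begin{enumerate}
\item $\rH^p(\hE_k)=0$ for $p>2n$.
\item The map $\rH^{2n-1}(\hE_{n-1})\to\rH^{2n-1}(\hE)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:faces} we must examine $\hE_k(J)$, with weights raised by $|F|\le n-|J|$. As in Proposition~\ref{prop:faithful}, we may divide by $\theta_i$ and $q_i$ for $i\in J$. The remaining monomials are those of the exterior algebra on $w_i,z_i$ for $i\in J$ and $\theta_i$ for $i\notin J$. They have weight at most $n+|J|$, which proves (1).

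For (2), put $Q=\hE/\hE_{n-1}$. We must show that $\rH^{2n-2}(\hE)\to\rH^{2n-2}(Q)$ is onto. The complex $Q$ is dual to the complex of finite chains of cells of exponent at most $n-2$.

Consider a cell whose monomial lies in the above exterior algebra and has weight $p$. Each $\theta_i$ and each pair $w_iz_i$ contributes $1$ to the exponent, so $e\ge p-|J|$. Call the cell \emph{tight} if equality holds. This means that every coordinate in $J$ carries a letter, and that the unpaired letters $w_i,z_i$ compose to an isomorphism. In total weight $2n-2$ we have
\[
p=2n-2-|F|\ge n-2+|J|.
\]
So $e\le n-2$ forces the cell to be tight, and forces $|F|=n-|J|$.

We claim that if $J\neq\emptyset$, no nonzero finite sum of tight cells is a cycle. Suppose first that some cell in the sum has exactly one letter in a coordinate $i\in J$. Boundary terms with no letter in coordinate $i$ arise only by deleting such a letter. With the other data fixed, the cells in question are directed edges of a line. Since $W_iZ_i=U$, at most one direction of each edge is tight. A finite nonempty set of edges of a line has nonzero boundary, so the sum is not a cycle.

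Otherwise every cell contains $\prod_{i\in J}w_iz_i$. Fix $i\in J$, and take a cell with $s_i$ maximal. Its boundary contains a cell starting at $\bs+\be_i$ whose word in coordinate $i$ is $w_i$. No other term cancels it. This proves the claim.

Consequently $\rH^{2n-2}(Q)$ is spanned by classes from the faces $F\in\{v,h\}^n$. By the proof of Lemma~\ref{lem:faces}, these are spanned by the indicator functions of the monomials $b_F\prod_{i\in I}\theta_i$ with $|I|=n-2$. Each such function is a cocycle in $\hE$, because $b_Fq_i=0$ for all $i$.
\end{proof}

\section{Proofs of the equivalences}

\subsection{Links with any number of components}

We use the following observation repeatedly. Suppose that two $U$-linear twisted complexes on $\cH$ begin with $\Delta_1$ and agree below weight $2k+1$. Then their difference in that weight is a cocycle of $\hE_k$. For $g\in\hE_k^{2k}$, the gauge transformation $1+g$ changes that weight by $Dg$ and fixes the lower weights. The same holds for two solutions, with $E_k$ in place of $\hE_k$.

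\begin{lem}\label{lem:rigid}
Suppose that two $U$-linear twisted complexes on $\cH$ begin with $\Delta_1$ and agree below weight $2n-1$. If their difference in weight $2n-1$ is a coboundary in $\hE$, then they are isomorphic.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:top}(2), the difference is a coboundary in $\hE_{n-1}$, so a gauge transformation removes it. By Lemma~\ref{lem:top}(1), the differences in weights $2n+1,2n+3,\dots$ can then be removed in turn. The product of these transformations converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Two operations on a solution $c$ preserve the isomorphism type of $\cM(c)$. The first is a $U$-linear gauge transformation over $\cB$, since $U\Theta$ is central.

The second is the substitution $h_j\mapsto(1+q^\ba)h_j$, where $q^\ba$ has $k\ge1$ factors. To see this, apply the $dg$-automorphism $h_j\mapsto(1+\chi^\ba)h_j$ of $\cA$ to $c+U\widetilde\Theta$. The result solves \eqref{eq:curved}, and over $\cD$ it is still $\cM(c)$. Its image under $\pi$ is the substituted solution $c'$, so by Lemma~\ref{lem:lift} it is gauge equivalent to $c'+U\widetilde\Theta$. This operation adds $q^\ba x_j$ in weight $2k+1$ and fixes the lower weights.

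If solutions $c$ and $c'$ agree below weight $2k+1$, put
\[
o_k(c,c')=[c_{2k+1}+c'_{2k+1}]\in\cO_k(H).
\]
If this class vanishes, the two operations make $c'$ agree with $c$ through weight $2k+1$. Also $o_k(c,c')+o_k(c,c'')=o_k(c',c'')$. By induction, there is a list of at most $|\cO_1|\cdots|\cO_{n-2}|$ solutions such that every solution can be made to agree with a member of the list through weight $2n-3$.

If two solutions agree through weight $2n-3$, their candidate modules differ in weight $2n-1$ by a cocycle of $E$. Since $2n-1>n$, it is a coboundary by Lemma~\ref{lem:torus}. The candidate modules are then isomorphic by Lemma~\ref{lem:rigid}. Propositions~\ref{prop:exists} and~\ref{prop:faithful} complete the proof.
\end{proof}

\subsection{Two components}

Let $n=2$ and $\ell=\ell_{12}$. To construct $\cX^{\res}=\cX^{\res}(L)$, choose a finite graded free resolution of $\cH$ in each idempotent, and lift the maps $\sigma_i$ and $\tau_i$ to chain maps. For each face in $\{v,h\}^2$, the two composites lift the same map. We choose a homotopy between them as the length 2 map. Thus $\delta_F$ raises the resolution degree by $|F|-1$. The bimodule of \cite[Section~5]{CZZ} is built by the same recipe, with the first component already dualized.

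The operation $\Tw$ from the introduction makes sense for any graded module $X$, since $\xi$ is a chain map of degree $1$. Performing it twice returns $X$.

\begin{lem}\label{lem:models}
We have $(\cX^{\res})^!\simeq(\cH,\Delta_1)$ and $(\Tw\cX^{\res})^!\simeq(\cH,\Delta_1+\theta_1x_1x_2)$. These two twisted complexes are not homotopy equivalent.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cancel} over $\bF$, with a splitting which is homogeneous for the resolution degree. In \eqref{eq:cancel}, terms of weight $p$ raise this degree by $p-1$. Since $\cH$ lies in degree zero, only $\Delta_1$ survives.

Write $\Psi=\Phi^{-K_2}\Phi^{-K_1}$, and let $\partial_{U_1}$ differentiate coefficients on $C_{(1,1)}$. Then $[\partial,\partial_{U_1}]=\xi$ and $[U_1,\partial_{U_1}]=1$. Hence the gauge transformation $1+h_1h_2\otimes\partial_{U_1}\Psi$ replaces the extra term $h_1h_2\otimes\xi\Psi$ of $(\Tw\cX^{\res})^!$ by $\theta_1h_1h_2\otimes\Psi$. A nonzero term of \eqref{eq:cancel} uses this new term at most once. If it does, and has weight $p$, it raises the resolution degree by $p-3$. So the only new contribution is $\theta_1x_1x_2$.

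Suppose that the two complexes were equivalent. The weight zero part of an equivalence is the identity, since each graded piece of $\cH$ has dimension at most one. Its weight two part exhibits $\theta_1x_1x_2$ as a coboundary among $\bF$-linear morphisms, where the differential is
\[
d+[c_1,-]+(\theta_1+\theta_2)[U,-].
\]
Filter by the number of letters other than $\theta_1,\theta_2$. The leading differential is the last term, and $[U,-]$ is surjective because $\cH$ is free. So the inclusion of the $U$-linear morphisms not involving $\theta_2$ is a quasi-isomorphism. Hence $\theta_1x_1x_2=D(g+\theta_1g')$ with $g,g'\in E$. The coefficient of $\theta_1$ gives $Dg'=x_1x_2$, contradicting Lemma~\ref{lem:torus}.
\end{proof}

By Proposition~\ref{prop:faithful}, both modules are independent of the choices made.

\begin{lem}\label{lem:arc}
Tensoring a graded module $X$ with $\cT$ along the first component gives a module isomorphic to $\Tw^\ell X$.
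\end{lem}

\begin{proof}
Restore the variables $T_i$. Using the first idempotent, write $X$ as the cone of $G^\sigma+G^\tau\colon X_0\to X_1$. Let $\delta'$ be the structure map of $X_1$, and put $\phi=\partial_{U_1}(\delta')$ and $\psi=T_1\partial_{T_1}(\delta')$. Both are chain maps. By \eqref{eq:transformer}, tensoring with $\cT$ adds $\phi(\psi+U_1\phi)G^\tau$ to $G^\tau$.

The divided second $U_1$-derivative of $\delta'$ is a null-homotopy of $\phi^2$. In a term of $\delta'$ from a generator $\mathbf x$ to a generator $\mathbf y$, the power of $T_1$ is $A_1(\mathbf x)-A_1(\mathbf y)$, plus $\ell$ if the term belongs to $\Phi^{-K_2}$. Here $A_1$ is the first Alexander grading. So multiplying each generator by $A_1-\ell/2$ gives a homotopy from $\psi$ to $\ell\,\Phi^{-K_2}$.

The added map is therefore homotopic to $\ell\,\phi\,\Phi^{-K_2}G^\tau$. For reasons of idempotents, this equals $\ell\,\xi\,\Phi^{-K_2}\Phi^{-K_1}$. Homotopic maps have isomorphic cones.
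\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose $c$ with $\cX(L)^!\simeq\cM(c)$. We compute in $\hE$. The weight three part of $\cM(c)$ is $c_3+\theta_2q_1$, and \eqref{eq:master} gives $Dc_3=q_1q_2$.

Let $\beta\in E^1$ equal $1$ on the cells $(\bs,w_2)$, equal $s_2-\ell/2$ modulo two on the cells $(\bs,h_2)$, and vanish elsewhere. Then
\begin{equation}\label{eq:beta}
D\beta=q_2+\ell\,x_1x_2.
\end{equation}
Indeed, $D\beta$ is $1$ on $w_2z_2$ and on $z_2w_2$. On $h_2w_2$ its three terms cancel. On $h_1h_2$ it is $\ell$, because $h_1$ adds $\ell$ to $s_2$. It vanishes on all other cells.

Since $x_1q_1=0$, the element $c_3+\beta q_1$ is a cocycle of $E$. It is a coboundary by Lemma~\ref{lem:torus}. Moreover
\[
D\bigl((\beta+\theta_2)\theta_1\bigr)=\ell\,\theta_1x_1x_2+(\beta+\theta_2)q_1.
\]
Thus $c_3+\theta_2q_1$ is cohomologous to $\ell\,\theta_1x_1x_2$ in $\hE$. Lemmas~\ref{lem:rigid} and~\ref{lem:models}, together with Proposition~\ref{prop:faithful}, give
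\[
\cX(L)\simeq\Tw^\ell\cX^{\res}.
\]

By Lemma~\ref{lem:arc}, making the first arc beta-parallel gives $\Tw^{2\ell}\cX^{\res}=\cX^{\res}$. Relabelling the components shows that the other mixed arc system also gives $\cX^{\res}$. Applying Lemma~\ref{lem:arc} to that system gives $\Tw^\ell\cX^{\res}$ for two beta-parallel arcs.
\end{proof}

\subsection{Three components}\label{sec:three}

Let $n=3$, and view $\bH$ as the vertex set of a cubulation of $\R^3$. A cube of any dimension is \emph{flat} if $H$ is affine on its vertices, and \emph{bent} otherwise. Let $\Gamma^\circ$ be the graph with a vertex for each bent 3-cube and an edge for each bent square, joining the two cubes which contain it.

By (L2), outside a compact set $\Gamma^\circ$ is a finite union of rays. For $\{i,j,k\}=\{1,2,3\}$, each bent square of the sublink $K_i\cup K_j$ gives one ray with $s_k\to+\infty$ and one with $s_k\to-\infty$. We obtain $\Gamma(H)$ by joining the ends of these two rays.

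\begin{prop}\label{prop:graph}
The dimension of $\rH^3(E_1)$ is the number $\gamma$ of components of $\Gamma(H)$. If $\{i,j,k\}=\{1,2,3\}$ and $\ell_{ij}$ is odd, then $q_ix_k$ is nonzero in this group.
\end{prop}

\begin{proof}
Consider the cells of $E(J)$. Send a cell whose words all have length at most one to the cube which it crosses, and send the other cells to zero. This is a quasi-isomorphism to the cubical chains of $\R^J$.

A cell has exponent zero exactly when its words have length at most one and every edge of its cube, directed away from the starting corner, gives an isomorphism. Such a corner exists if and only if the cube is flat, and it is then unique. So the cells of exponent zero map bijectively to the flat cubes. Hence $E_1(J)$ computes the cohomology of $\R^J$ relative to the flat cubes. Since vertices and edges are flat, this cohomology is as follows.
\begin{itemize}
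\item If $|J|\le1$, it vanishes.
\item If $|J|=2$, it lies in weight $2$, with basis the bent squares of the sublink.
\item If $|J|=3$, then $\rH^2$ is the space $\mathcal Z$ of possibly infinite 1-cycles of $\Gamma^\circ$, and $\rH^3$ has basis the finite components of $\Gamma^\circ$.
\end{itemize}

By Lemma~\ref{lem:faces}, the subcomplex of $E_1$ with $|F|\ge1$ has cohomology only in weight $3$, with basis the ends of $\Gamma^\circ$. We obtain an exact sequence
\[
\mathcal Z\oplus\bF^{\{\text{bent squares of sublinks}\}}\to\bF^{\{\text{ends}\}}\to\rH^3(E_1)\to\bF^{\{\text{finite components}\}}\to0.
\]
By the maps described in the proof of Lemma~\ref{lem:faces}, the first arrow sends a cycle to the sum of its ends, and a square to the sum of its two ends. Its cokernel has basis the components of $\Gamma(H)$ which contain an end. This proves the first claim.

Let $J=\{i,j\}$. In $E(J)$, the element $q_i$ is the coboundary of the indicator function of the cells $(\bs,w_i)$. On cells of exponent zero, this function marks the edges in direction $i$ along which $H$ changes. So the class of $q_i$ in $\rH^2(E_1(J))$ is the mixed second difference of $H$, modulo two. The class $q_ix_k$ is represented by the corresponding ends with $s_k\to-\infty$. By \eqref{eq:linking}, the number of these is $\ell_{ij}$ modulo two. Every element in the image of the first arrow has an even number of ends, so the second claim follows.
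\end{proof}

Now suppose that all linking numbers vanish. Then the complex of cells without $\theta_i$ is a tensor product over the three coordinates. For $f\in E^3$, put
\[
\mu(f)=\sum_{F\in\{v,h\}^3}f(\mathbf 0,b_F).
\]
This is evaluation on a cycle, so it is defined on cohomology. Part (2) of the next lemma follows the approach to triple linking numbers in \cite{Lid,GLLM}.

\begin{lem}\label{lem:triple}
Suppose that all linking numbers vanish.
\begin{enumerate}
\item If $\Gamma(H)$ is nonempty, then $\mu$ is nonzero on $\rH^3(E_1)$.
\item For the solution constructed in Proposition~\ref{prop:exists}, $\mu(c_3)$ is the triple linking number $\bar\mu_{123}(L)$ modulo two.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\prod_i[a_i,a_i+1]$ be a bent cube. In coordinate $i$, let $\zeta_i$ be the indicator function of the cells
\begin{equation}\label{eq:zeta}
(a_i,z),\qquad(a_i+1,w),\qquad(s,v)\text{ for }s\le a_i,\qquad(s,h)\text{ for }s>a_i.
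\end{equation}
It vanishes on the boundaries of the cells with words $wz$, $zw$, $vz$ and $hw$. So $\zeta=\zeta_1\zeta_2\zeta_3$ is a cocycle, and $\mu(\zeta)=1$. Since $\sigma_iZ_i=\sigma_i$ and $\tau_iW_i=\tau_i$, the injection of any cell in its support factors through a path between opposite corners of the bent cube. Such a path has positive exponent. Hence $\zeta\in E_1$, proving (1).

For (2), set $w_i=z_i=\theta_i=\chi_i=0$ and $v_i=h_i=1$, and restrict to $\bs\in\{0,\infty\}^3$. This turns $\cX(L)^!$ into the surgery complex of \cite{MO} for $0$-surgery on $L$, in the torsion $\mathrm{Spin}^c$ structure. The equivalences used to construct $c$ are $U$-linear, where $U$ acts on $C$ by $U_3$. So this complex is quasi-isomorphic to the free complex $\bigoplus_\bs\cH_\bs$ of rank $8$, with differential induced by $c$.

The terms from $c_1$ cancel, since $\sigma_i=\tau_i$ when $s_i=0$. The only other term maps $\cH_{\mathbf 0}$ to $\cH_{(\infty,\infty,\infty)}$, and is nonzero exactly when $\mu(c_3)=1$. Thus $\mathit{HF}^\infty$ of the surgery has rank $6$ if $\mu(c_3)=1$, and rank $8$ otherwise. By Lidman's theorem \cite{Lid} (see also \cite[Section~5]{GLLM}), this rank is $6$ if $\bar\mu_{123}(L)$ is odd and $8$ if it is even.
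\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Proposition~\ref{prop:graph} gives $\dim\cO_1(H)\le\gamma$, with strict inequality if some linking number is odd. These cases follow from Theorem~\ref{thm:general}.

Suppose that the linking numbers vanish and $\gamma\ge1$. The function $H$ determines the Alexander polynomial \cite{GN}, and the $z^4$ coefficient of the Conway polynomial is $\pm\bar\mu_{123}^2$ \cite{Coc}. By Lemma~\ref{lem:triple}, the solutions arising from links with $H$-function $H$ all have the same value of $\mu(c_3)$. Their differences in weight three therefore lie in the kernel of $\mu$ on $\rH^3(E_1)$, which has dimension $\gamma-1$. By the proof of Theorem~\ref{thm:general}, two solutions with zero difference class have isomorphic candidate modules.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Borromean rings}

The Borromean rings are an L-space link \cite{Liu}. Their $H$-function is $H(\bs)=\sum_i\max(-s_i,0)$, except that $H(\mathbf 0)=1$; see \cite{GLLM}. The bent cubes and squares are those containing the origin. So $\Gamma(H)$ is the 1-skeleton of a cube, and $\mu\colon\rH^3(E_1)\to\bF$ is an isomorphism.

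Let $\beta_j$ be the analogue in coordinate $j$ of the cochain in \eqref{eq:beta}, so that $D\beta_j=q_j$ in $E$. Let $\zeta$ be given by \eqref{eq:zeta} with all $a_i=0$. The cochain
\[
c_3=q_1\beta_2+q_1\beta_3+q_2\beta_3+\zeta\in E_1^3
\]
satisfies the weight four part of \eqref{eq:master}, and $\mu(c_3)=1$. Since $\bar\mu_{123}=\pm1$, it differs by a coboundary of $E_1$ from the weight three part of the solution for the link. It therefore extends to a solution $c$. By the proof of Theorem~\ref{thm:general}, every such extension satisfies $\cM(c)\simeq\cX(L)^!$. This determines the whole surgery module, of which \cite{HSZ} computed idempotent $(0,0,0)$.

\subsection{Pretzel links}

Let $m_{12},m_{13},m_{23}>0$, and let $L$ be the alternating pretzel link in which $K_i$ and $K_j$ share $2m_{ij}$ crossings. It is the chainmail link of a triangle with multiple edges, so after mirroring if necessary it is an L-space link \cite[Theorem~3.2]{Agol}. Orient it so that the strands in each twist region are antiparallel. Then $|\ell_{ij}|=m_{ij}$.

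\begin{prop}
The graph $\Gamma(H)$ of $L$ is connected. If some $m_{ij}$ is odd, then $\cX(L)^!\simeq\cM(c)$ for every solution $c$.
\end{prop}

\begin{proof}
Consider the hexagon
\[
\Pi=\sum_{i<j}\bigl[-\tfrac{m_{ij}}2,\tfrac{m_{ij}}2\bigr](\be_i-\be_j)
\]
in the plane $s_1+s_2+s_3=0$. The unit cubes cut it into triangles. We claim that the Conway-normalized Alexander polynomial is $\nabla=\sum\pm t^{\mathbf u}$. Here $\mathbf u$ ranges over the centers of the cubes meeting $\Pi$ in a triangle, and the sign is that of $u_1+u_2+u_3$.

As functions of $m=m_{ij}$, both sides satisfy
\[
\nabla_{m+1}+\nabla_{m-1}=\bigl((t_i/t_j)^{1/2}+(t_j/t_i)^{1/2}\bigr)\nabla_m.
\]
For the polynomial this is Conway's identity \cite{Har}. For the sum it holds because the translates $\Pi_m\pm\frac12(\be_i-\be_j)$ have union $\Pi_{m+1}$ and intersection $\Pi_{m-1}$. When all $m_{ij}\in\{0,1\}$, the link is split, or a connected sum of two Hopf links along some $K_i$, or the chain link $6^3_1$. The polynomials are $0$, $t_i^{1/2}-t_i^{-1/2}$ and
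\[
(t_1t_2t_3)^{-1/2}(t_1t_2+t_1t_3+t_2t_3-t_1-t_2-t_3),
\]
and these agree with the sum. The claim follows.

By \cite{GN}, the alternating sum of $H$ over the vertices of a cube is, up to sign, the coefficient of $\nabla$ at its center. Fix $\{i,j,k\}=\{1,2,3\}$, and consider a column of cubes in direction $k$. The mixed difference of $H$ on its $ij$-squares changes exactly across the cubes which meet $\Pi$ in a triangle. The column meets the plane in two adjacent triangles, and in exactly $2m_{ij}$ columns just one of these lies in $\Pi$. Each such column contains an end of $\Gamma^\circ$.

The sublink $K_i\cup K_j$ is a $(2,2m_{ij})$ torus link, whose Alexander polynomial has $m_{ij}$ terms. It thus has $m_{ij}$ bent squares, so there are only $2m_{ij}$ ends in direction $k$, and we have found them all. It follows that every edge of $\Gamma^\circ$ either joins adjacent triangles of $\Pi$, or lies on a ray leaving a boundary triangle. All adjacent triangles are joined, so $\Gamma^\circ$ is connected.

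If some $m_{ij}$ is odd, then $\cO_1(H)=0$ by Proposition~\ref{prop:graph}, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{thebibliography}{GLLM20}

\bibitem[Ago23]{Agol} I. Agol, \emph{Chainmail links and L-spaces}, arXiv:2306.10918.

\bibitem[BLZ22]{BLZ} M. Borodzik, B. Liu and I. Zemke, \emph{Lattice homology, formality, and plumbed L-space links}, arXiv:2210.15792.

\bibitem[CZZ24]{CZZSat} D. Chen, I. Zemke and H. Zhou, \emph{L-space satellite operators and knot Floer homology}, arXiv:2412.05755.

\bibitem[CZZ26]{CZZ} D. Chen, I. Zemke and H. Zhou, \emph{The link surgery modules of 2-component L-space links}, arXiv:2601.00253.

\bibitem[Coc85]{Coc} T. Cochran, \emph{Concordance invariance of coefficients of Conway's link polynomial}, Invent. Math. \textbf{82} (1985).

\bibitem[Eis80]{Eis} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).

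\bibitem[GLLM20]{GLLM} E. Gorsky, T. Lidman, B. Liu and A. H. Moore, \emph{Triple linking numbers and Heegaard Floer homology}, arXiv:2006.15484.

\bibitem[GN15]{GN} E. Gorsky and A. N\'emethi, \emph{Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. (2015).

\bibitem[Har83]{Har} R. Hartley, \emph{The Conway potential function for links}, Comment. Math. Helv. \textbf{58} (1983).

\bibitem[HSZ26]{HSZ} K. Hendricks, M. Stoffregen and I. Zemke, \emph{Link Floer homology, nonformality, and the Borromean rings}, arXiv:2608.25295.

\bibitem[Lid10]{Lid} T. Lidman, \emph{Heegaard Floer homology and triple cup products}, arXiv:1011.4277.

\bibitem[Liu14]{Liu} Y. Liu, \emph{L-space surgeries on links}, arXiv:1409.0075.

\bibitem[MO10]{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem[OS05]{OSlens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

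\bibitem[OS08]{OSlinks} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem[Zem15]{ZemGraph} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\bibitem[Zem23]{ZemExact} I. Zemke, \emph{A general Heegaard Floer surgery formula}, arXiv:2308.15658.

\bibitem[Zem25]{ZemKoszul} I. Zemke, \emph{Koszul duality and the link surgery formula}, arXiv:2507.09964.

\bibitem[Zem26]{ZemBordered} I. Zemke, \emph{Bordered manifolds with torus boundary and the link surgery formula}, Mem. Eur. Math. Soc. \textbf{29} (2026).

\end{thebibliography}

\end{document}
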